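# A staircase law for quantum teleportation and entanglement distribution over high-loss channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Background light limits the fidelity of teleportation through a lossy free-space channel. We determine what it costs to overcome this limit when the receiver heralds success but sends no feedback. Let η be the transmissivity and p the ratio of background photons per mode to η. At high loss, a protocol whose success probability is much larger than η^(t+1) has infidelity at least p^t/(2C^(t+1)), where C is an absolute constant. This holds for every source, every number of modes and photons, and every receiver. A t-photon code reaches infidelity 2p^t with success probability η^t. Each further power of p in the error therefore costs one further power of η in the rate. The same law governs the heralding efficiencies of two-link entanglement distribution and the amount of feedback needed for deterministic teleportation. The results are theoretical.

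---

Quantum teleportation [1] over free-space channels is a basic step towards global quantum communication. Yin *et al.* [2] teleported a qubit through 35–53 dB of loss with fidelity 80.4(9)%, and distributed entanglement over a two-link channel with 66–85 dB of loss. Satellite experiments have since reached 1400 km and 1200 km for these two tasks [3,4]. Teleportation has also outperformed the direct transmission of a photon [5].

Reference [2] identifies noise counts as the obstacle at high loss. It calculates the fidelity for particular down-conversion sources and proposes two remedies, a brighter source and a quieter detector. This leaves open what the best possible source and receiver could do against a given background.

Existing limits do not settle the question. Two-way capacities [6,7] allow unlimited feedback. Bounds for a fixed noisy resource [8] or a fixed qubit encoding [9] do not cover codes on arbitrarily many modes. The bounds that do cover all such codes rest on no-cloning. The channel can be shared among k = ⌊1/η⌋ receivers [10,11], and optimal cloning [12] then gives

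$$P(1-2\varepsilon)\le 1/k \tag{1}$$

for success probability P and entanglement infidelity ε. Recent work finds optimal deterministic fidelities for amplitude-damping and erasure channels [13,14]. None of these results excludes ε → 0 at a success probability of order η.

Here we show that this is impossible in the presence of background light, and we find the whole hierarchy of exponents below Eq. (1). To our knowledge this is the first such bound that is independent of both the energy and the number of modes.

## Teleportation through one-link channel

Alice sends a finite but arbitrary number M of modes. Bob receives

$$b=\sqrt\eta\,a+\sqrt{1-\eta}\,v+z ,$$

where a denotes the input modes and v is in vacuum. The background z has independent complex Gaussian components with 𝔼|z_i|² = n. This is the thermal-loss channel. We write

$$p=n/\eta ,$$

and take 0 < p ≤ 1, since the channel breaks entanglement for p ≥ 1 [15]. Detector dark counts are covered to the extent that they are equivalent to this input noise.

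In a *feedback-free protocol*, Alice performs any operation and sends Bob the light and any classical message. Bob performs any operation and either outputs a qubit or declares failure. No entanglement is shared beforehand. Alice may discard runs, as in a linear-optical Bell measurement, and P is Bob's success probability among the runs she keeps. The teleportation scheme of Ref. [2] is of this kind.

Let the input qubit be maximally entangled with a reference qubit R, and let Φ be the projector onto that Bell state. The heralded output has overlap 1 − ε with Φ. The average teleportation fidelity, weighted by success, is then 1 − 2ε/3 [16]. For entanglement distribution, R is the qubit that Alice keeps.

**Theorem 1.** *Let η ≤ p/2000 and C = 2×10⁵. Every feedback-free protocol satisfies, for every integer t ≥ 0,*

$$P\le C^{t+1}\left(\frac{\varepsilon P}{p^{t}}+\frac{\eta^{t+1}}{p}\right). \tag{2}$$

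*In particular,*

$$\varepsilon\le\frac{p^{t}}{2C^{t+1}}\quad\Longrightarrow\quad P\le\frac{2C^{t+1}}{p}\,\eta^{t+1}. \tag{3}$$

The proof is in the Appendix and has two parts. First, if P ≫ η^(t+1), an adversary who holds part of the light can cause errors by inserting at most t photons into Bob's input. Second, any such attack is imitated by the natural background with relative weight about p^t, up to a remainder of order η^(t+1).

The form of the result was suggested by the bound η^t on the measure of t-intersecting set families [17]. Comparing different placements of a decoder is also central to the strong converse of Ref. [18].

## Rejecting the background

The matching protocol is elementary. It uses the fact, familiar from quantum illumination [19], that a background photon rarely passes a test of high-dimensional entanglement.

Take 2m blocks of t modes each, labelled by l ∈ {0,1} and j ∈ {1,…,m}. Define

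$$|l_L\rangle=\frac1{\sqrt m}\sum_{j=1}^{m}\prod_{i=1}^{t}a^\dagger_{l,j,i}\,|\mathrm{vac}\rangle .$$

Alice sends half of a Bell pair in this code, and Bob projects onto the code space. The resulting pair is used for standard teleportation. For t = m = 1 this is the polarization encoding.

**Theorem 2.** *For t ≥ 1 and m = ⌈(1+1/p)^t⌉, this protocol has ε ≤ 2p^t. At fixed p and t, it has P ≥ η^t for all sufficiently small η.*

*Proof.* Put u = 1 + n. The single-mode channel 𝒩 is pure loss η/u followed by quantum-limited amplification with gain u. Hence

$$\langle0|\mathcal N(|0\rangle\langle0|)|0\rangle=\frac1u,\qquad \langle1|\mathcal N(|0\rangle\langle0|)|1\rangle=\frac n{u^2},\qquad \langle1|\mathcal N(|1\rangle\langle0|)|0\rangle=\frac{\sqrt\eta}{u^2},$$

$$\langle0|\mathcal N(|1\rangle\langle1|)|0\rangle=\frac{u-\eta}{u^2},\qquad \langle1|\mathcal N(|1\rangle\langle1|)|1\rangle=\frac{\eta+n(u-\eta)}{u^3}.$$

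Let q = p(u − η) ≤ p and P₀ = η^t u^(−2t(m+1)). By phase covariance, only three kinds of term contribute:

- A coherence between two different blocks survives with weight P₀.
- An occupied block stays occupied with weight P₀(1+q)^t.
- It is replaced by a given other block with weight P₀q^t.

Summing over blocks gives the logical map

$$X\mapsto P_0\Big[X+\frac gm\,\mathrm{diag}X+q^t(\mathrm{tr}X)\,\mathbb 1\Big],\qquad g=(1+q)^t-1-q^t\ge0 .$$

Thus P = P₀(1 + g/m + 2q^t) and εP = P₀(g/(2m) + 3q^t/2). Since g/m ≤ p^t, we obtain ε ≤ 2p^t. As η → 0 we have q → p and P₀/η^t → 1, so P/η^t tends to a limit greater than 1. ∎

## Results for quantum teleportation

Fix p and let η → 0. Theorems 1 and 2 give Table I.

**Table I.** Smallest infidelity over all feedback-free protocols at high loss.

| Required success probability | Every protocol has | A code achieves |
|---|---|---|
| η² ≪ P ≤ η | ε ≥ p/(2C²) | ε ≤ 2p |
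| η³ ≪ P ≤ η² | ε ≥ p²/(2C³) | ε ≤ 2p² |
| η^(t+1) ≪ P ≤ η^t | ε ≥ p^t/(2C^(t+1)) | ε ≤ 2p^t |

Let ε_min be the infimum of ε over protocols with P ≥ η^x, for a real x ≥ 1. Taking η → 0 first and then p → 0,

$$\frac{\ln\varepsilon_{\min}}{\ln p}\longrightarrow\lfloor x\rfloor . \tag{4}$$

The optimal trade-off is therefore a staircase. On its first step, the single-photon encoding of Ref. [2] is optimal up to a constant factor. Brighter pulses, squeezing and error correction cannot change the order of its error until the rate falls to order η².

The law also fixes the cost of feedback.

**Corollary.** *Fix p and t ≥ 1, and let η → 0. Consider deterministic teleportation with any number of rounds, in which Bob sends k classical bits in total. Infidelity ε ≤ p^t/(2C^(t+1)) requires k ≥ (t+1)log₂(1/η) − O(1). Infidelity 3p^t is achievable with k = t log₂(1/η) + O(1).*

*Proof.* Let Alice guess Bob's k bits uniformly, run her side of the protocol, and send him the guess. Bob runs his side and accepts if the guess is correct. This is a feedback-free protocol with P = 2^(−k) and the same ε, so Eq. (3) gives the lower bound.

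For achievability, Alice sends ⌈η^(−t) t ln(1/p)⌉ encoded halves of Bell pairs. Bob names one that he accepted, and they use it for teleportation. All copies fail with probability at most p^t. ∎

## Two-link entanglement distribution

Now Charlie sends an arbitrary state to Alice and Bob through channels with parameters (η_A, p_A) and (η_B, p_B). Each receiver heralds a qubit locally. Let P_A and P_B be their heralding probabilities, and P_AB the coincidence probability.

Conditioned on Alice's herald, her qubit can serve as R in Theorem 1. For η_B ≤ p_B/2000, the heralding efficiency therefore obeys

$$\varepsilon\le\frac{p_B^{\,t}}{2C^{t+1}}\quad\Longrightarrow\quad\frac{P_{AB}}{P_A}\le\frac{2C^{t+1}}{p_B}\,\eta_B^{\,t+1}. \tag{5}$$

The same holds with A and B exchanged.

Conversely, Charlie can encode the two halves of a Bell pair with t_A and t_B photons. The logical maps are Pauli channels whose acceptance does not depend on the input. At high loss they give

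$$P_{AB}/P_A\ge\eta_B^{\,t_B},\qquad P_{AB}/P_B\ge\eta_A^{\,t_A},\qquad \varepsilon\le2p_A^{\,t_A}+2p_B^{\,t_B}.$$

Each arm thus has its own staircase.

The law extends to the Clauser–Horne–Shimony–Holt (CHSH) test, with heralding done before the settings are chosen. Kaniewski [20] showed that a CHSH value S allows local channels to extract a Bell pair with fidelity at least

$$\frac12+\frac{S-S^*}{2(2\sqrt2-S^*)},\qquad S^*=\frac{16+14\sqrt2}{17}.$$

Hence S = 2√2 − δ implies ε ≤ δ after local processing, and Eq. (5) holds with δ in place of ε. The encoded pairs are Bell-diagonal and reach δ ≤ 4√2 ε.

## Discussion

We have extended the loss–noise analysis of Ref. [2] from particular sources to all sources and receivers. The earlier universal bound (1) gives a success probability of order η however small the error is. Equation (3) replaces this by η^(t+1), with exponents matched by an explicit code.

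The result has three limitations. It does not extend any experimental distance record. The constant C is far from optimal, so Theorem 1 determines the high-loss scaling but is not numerically restrictive at 35–53 dB. Finally, the code uses a number of modes exponential in t, and we give no optical circuit for its projection.

The best constant remains open. So does the exact exponent of the coincidence probability P_AB itself, as opposed to the two heralding efficiencies.

## Appendix

Equation (2) is linear in P and Q = εP. We may therefore fix Alice's message and assume a pure state ψ of R and the modes a. Let 𝒟 be Bob's completely positive, trace-nonincreasing map, and define

$$Y=(\mathrm{id}\otimes\mathcal D^*)(\mathbb 1-\Phi),\qquad 0\le Y\le\mathbb 1,\qquad Q=\mathbb E\langle\psi|Y(b)|\psi\rangle .$$

Here Y(b) means that Y acts on R and on the modes b. The symbols v, v₁, v₂, v₃ each denote M vacuum modes, whose state is included in ψ. The average 𝔼 is over all classical Gaussian variables.

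We use five standard facts.

- **(F1)** If X is Hermitian and trace class and B ≥ 0 is bounded, then ‖B^(1/2)XB^(1/2)‖₁ ≤ ‖XB‖₁. The two operators have the same nonzero eigenvalues, so this follows from Weyl's inequality [21].
- **(F2)** A real polynomial f of degree at most d in Gaussian variables satisfies ‖f‖₄ ≤ 3^(d/2)‖f‖₂ [22]. By Hölder's inequality, ‖f‖₂ ≤ 3^d‖f‖₁.
- **(F3)** A polynomial of degree at most d, bounded by 1 on [−1,1], is bounded by (2x)^d at x ≥ 1 [23]. By Hahn–Banach, this also holds for coefficients in a normed space.
- **(F4)** (Auerbach) Every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm 1.
- **(F5)** (Kaplansky) On a separable Hilbert space, every contraction is a strong-* limit of contractions from any strongly dense *-algebra.

### A.I. Errors caused by inserted photons

Split the signal as a₁ = (a+v₁)/√2 and a₂ = (a−v₁)/√2, and realize Bob's channel as

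$$b=\sqrt{2\eta}\,a_2+\sqrt{1-2\eta}\,v+z . \tag{A1}$$

Define

$$S_j=\sup_G\ \mathbb E\,\langle G\psi|Y(b)|G\psi\rangle\le1 .$$

The supremum is over contractions G that act on a₁ and take v from the vacuum to its j-photon subspace.

**Lemma 1.** $\displaystyle P\le24\Big(\sum_{j\ge0}(9\eta)^{j/2}\sqrt{S_j}\Big)^2.$

*Proof.* Put λ² = 8η/(1−2η) ≤ 9η, and introduce the modes

$$w=\big(a_1+\lambda v+\sqrt{1-\lambda^2}\,v_2\big)/\sqrt2 .$$

Then [b_i, w_i†] = 2√η, and b − z − 2√η w contains no component of a. Hence

$$b=2\sqrt\eta\,w+\sqrt{1-4\eta}\,v'+z ,$$

where v′ is in vacuum and independent of R and w. Bob's whole operation is thus a completely positive map 𝒟′ on w.

Let ρ be the state of R and w. Put Y′ = (id⊗𝒟′\*)(𝟙−Φ) and E = 𝟙⊗𝒟′\*(𝟙), and let Γ denote transposition on R. Since

$$(\mathbb 1-\Phi)^\Gamma=\mathbb 1-\tfrac12\mathrm{SWAP}\ge\tfrac12\mathbb 1 ,$$

the operator B = (Y′)^Γ satisfies B ≥ E/2. Therefore E = B^(1/2)ZB^(1/2) with 0 ≤ Z ≤ 2. By (F1),

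$$P=\mathrm{tr}\,\rho^\Gamma E\le2\|\rho^\Gamma B\|_1\le2\sum_{k,l=0}^{1}\big\|\langle k|\rho^\Gamma B|l\rangle\big\|_1 . \tag{A2}$$

The block ⟨k|ρ^ΓB|l⟩ equals Σ_i ρ_{ik}Y′_{li}. Its trace against a contraction F on w is

$$\mathrm{tr}\big[\rho\,|k\rangle\langle l|\,Y'F\big]=\mathbb E\langle\psi_{kl}|Y(b)F(w)|\psi\rangle,\qquad \psi_{kl}=|l\rangle\langle k|_R\,\psi . \tag{A3}$$

Let G_j be obtained by applying F((a₁+v)/√2) with v in vacuum, and then projecting v onto j photons. Each G_j is admissible in the definition of S_j.

In Eq. (A3), v₂ is in vacuum on both sides and Y(b) does not act on it. Projecting v₂ onto the vacuum multiplies the amplitude of each emitted ancilla photon by λ. So F(w)ψ can be replaced by Σ_j λ^j G_jψ. By Cauchy–Schwarz, the modulus of (A3) is at most

$$A_{kl}\sum_j\lambda^j\sqrt{S_j},\qquad A_{kl}^2=\mathbb E\langle\psi_{kl}|Y(b)|\psi_{kl}\rangle .$$

Finally, tr_R(𝟙−Φ) = (3/2)𝟙 gives ΣA²_{kl} = 3P/2, so ΣA_{kl} ≤ √(6P). Substituting into (A2) and squaring proves the lemma. ∎

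### A.II. Inserted photons and the background

**Lemma 2.** *For all j, t ≥ 0 we have S_j ≤ 4(2η)^(−j)K, where*

$$K=(720/p)^tQ+(36^t+1)\Delta,\qquad \Delta=8\sqrt Q\,(441\eta/p)^{(t+1)/2}.$$

*Proof.* Fix G. The argument uses only 0 ≤ Y ≤ 𝟙, and both sides of the claim for this G are continuous under bounded strong limits of Y. Applying (F5) to Y^(1/2), we may assume that Y is a finite sum

$$Y=\sum_kY_k\otimes D(\xi_k),\qquad D_b(\xi)=e^{\xi\cdot b^\dagger-\bar\xi\cdot b},$$

with 2×2 matrices Y_k.

A *standard* Gaussian vector ζ has independent complex components with 𝔼|ζ_i|² = 1. For multi-indices I and J, define Hermite polynomials by

$$e^{x\cdot\zeta+x'\cdot\bar\zeta-x\cdot x'}=\sum_{I,J}\frac{x^Ix'^J}{I!J!}H_{IJ}(\zeta).$$

The functions H_{IJ}/√(I!J!) are orthonormal, the complex conjugate of H_{IJ} is H_{JI}, and

$$\mathbb E\big[H_{IJ}\,e^{\kappa\cdot\bar\zeta-\bar\kappa\cdot\zeta}\big]=\kappa^I(-\bar\kappa)^Je^{-|\kappa|^2}. \tag{A4}$$

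**Step 1: a family of correlated backgrounds.** Split a₂ into a₃ = (a₂+v₃)/√2 and a₄ = (a₂−v₃)/√2. Put

$$b_0=2\sqrt\eta\,a_4+\sqrt{1-4\eta}\,v .$$

Then b₀ + z is another realization of Bob's channel. Heterodyne a₃, and let y₀ be √2 times the outcome. Let ϱ(y₀) be the resulting unnormalized state of R, a₁ and b₀.

With independent standard vectors ζ₁ and ζ, define

$$y=y_0+\zeta_1,\qquad \omega=(3\zeta_1+\zeta)/\sqrt{10}.$$

The vector ω is standard, and y is independent of ζ. For real s, define the Hermitian operators

$$Y_s=\sum_kY_k\otimes D_{b_0}(\xi_k)\,e^{s(\xi_k\cdot\bar\omega-\bar\xi_k\cdot\omega)+(s^2-n)|\xi_k|^2},$$

$$\tau_s(y,\zeta)=\mathbb E_{\zeta_1}\mathrm{tr}_{R,b_0}\big[\varrho(y-\zeta_1)\,Y_s\big].$$

Thus τ_s(y,ζ) acts on a₁. We use the two norms

$$\|\tau\|_{[1]}=\int dy\ \mathbb E_\zeta\|\tau\|_1\ \le\ \|\tau\|_{[2]}=\int dy\,\big(\mathbb E_\zeta\|\tau\|_1^2\big)^{1/2}.$$

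For |s| ≤ √n, Bob's noise can be written as z = sω + √(n−s²) ζ₂, with ζ₂ independent and standard. Then Y_s is the average of Y(b₀+z) over ζ₂, so τ_s ≥ 0 and

$$\|\tau_s\|_{[1]}=Q\qquad(|s|\le\sqrt n). \tag{A5}$$

**Step 2: Taylor coefficients.** The generating function gives

$$Y_s=\sum_{I,J}s^{|I|+|J|}\frac{H_{IJ}(\omega)\,Y_{IJ}}{I!J!},\qquad Y_{IJ}=\sum_kY_k\otimes D_{b_0}(\xi_k)\,(-\bar\xi_k)^I\xi_k^J\,e^{-n|\xi_k|^2}.$$

Hermiticity gives Y_{IJ}† = Y_{JI}. Correspondingly τ_s = Σ_d s^d τ^(d), where τ^(d) is a polynomial of degree at most d in ζ and its conjugate. We claim that

$$\|\tau^{(d)}\|_{[2]}\le2\sqrt Q\,(1-4\eta)^{-d/2}\,n^{-\lfloor d/2\rfloor/2}. \tag{A6}$$

By duality, it suffices to bound the pairing with Hermitian operators T(y,ζ) on a₁ such that 𝔼_ζ‖T(y,ζ)‖² ≤ 1 for every y. Represent heterodyning by commuting observables, using a further ancilla. The pairing is then

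$$\sum_{|I|+|J|=d}\frac{\mathbb E\langle\psi|T\,H_{IJ}(\omega)Y_{IJ}|\psi\rangle}{I!J!}. \tag{A7}$$

Here 𝔼‖Tψ‖² ≤ 1, T commutes with every Y_{IJ}, and T leaves v in vacuum.

Define the vectors

$$V_{IJ}=\frac{\mathbb E\big[\bar z^I\,\langle J|_v\,Y(b_0+z)\psi\big]}{\sqrt{n^{|I|}I!}},$$

where |J⟩ is a Fock state. Bessel's inequality and Y² ≤ Y give Σ‖V_{IJ}‖² ≤ Q. We also have

$$\mathbb E\big[\bar z^Ie^{\xi\cdot\bar z-\bar\xi\cdot z}\big]=(-n\bar\xi)^Ie^{-n|\xi|^2},\qquad \langle0|v^JD_v(\xi)|0\rangle=\xi^J\langle0|D_v(\xi)|0\rangle .$$

These identities imply

$$\frac{\langle0|_vY_{IJ}\psi}{\sqrt{I!J!}}=(1-4\eta)^{-|J|/2}\,n^{-|I|/2}\,V_{IJ}.$$

Consider the terms of (A7) with |I| ≤ |J|, for which |I| ≤ ⌊d/2⌋. By Cauchy–Schwarz and Hermite orthogonality, their sum is at most half the right side of (A6) in modulus. The terms with |I| > |J| are the complex conjugates of those with |I| < |J|, so they obey the same bound. This proves (A6).

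**Step 3: extrapolation.** Set s₀ = √(20η). Since n = pη and 20/(1−4η) ≤ 21, Eq. (A6) gives

$$s_0^d\|\tau^{(d)}\|_{[2]}\le2\sqrt Q\,(441\eta/p)^{\lceil d/2\rceil/2}.$$

Because 441η/p < 1/4, these terms sum to at most Δ over d > 2t. Write

$$\tau_{s_0}=\tau^{\rm low}+\tau^{\rm high},$$

where τ^low contains the terms with d ≤ 2t. Then ‖τ^high‖_[2] ≤ Δ.

On |s| ≤ √n, Eq. (A5) bounds the [1]-norm of the degree-2t Taylor polynomial of τ_s by Q + (√n/s₀)^(2t)Δ. Applying (F3) at x = s₀/√n = √(20/p) yields

$$\|\tau^{\rm low}\|_{[1]}\le(80/p)^tQ+4^t\Delta .$$

For fixed y and any Hermitian contraction O, the function tr[Oτ^low] is a real polynomial in ζ of degree at most 2t. Therefore (F2) gives

$$\int dy\ \sup_O\big\|\mathrm{tr}[O\,\tau_{s_0}(y,\cdot)]\big\|_{L^2(\zeta)}\le9^t\|\tau^{\rm low}\|_{[1]}+\|\tau^{\rm high}\|_{[2]}\le K . \tag{A8}$$

**Step 4: the meaning of s₀.** Let r(y) = 𝔼_{ζ₁} tr_{b₀} ϱ(y−ζ₁), an operator on R and a₁. Put κ_k = √(2η) ξ_k. Define the Hermitian 2×2 matrix function

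$$\hat Y(\beta)=\sum_kY_k\exp\!\big[\kappa_k\cdot\bar\beta-\bar\kappa_k\cdot\beta+4|\kappa_k|^2-(n+\tfrac12)|\xi_k|^2\big],$$

which is an ordered symbol in the sense of Cahill and Glauber [24]. Then

$$\tau_{s_0}(y,\zeta)=\mathrm{tr}_R\big[r(y)\,\hat Y(y+\zeta)\big]. \tag{A9}$$

To check this, pair both sides with $O\,e^{\nu\cdot\bar y-\bar\nu\cdot y+\nu'\cdot\bar\zeta-\bar\nu'\cdot\zeta}$. With colons denoting normal order, averaging $e^{\nu\cdot\bar y-\bar\nu\cdot y}$ over y gives $e^{-3|\nu|^2}\,{:}D_{a_2}(\nu){:}$. Term k on either side then equals

$$\langle\psi|Y_k\,O\,{:}D_{a_2}(\kappa_k+\nu){:}|\psi\rangle\,\exp\!\big[4|\kappa_k|^2-3|\kappa_k+\nu|^2-|\kappa_k+\nu'|^2-(n+\tfrac12)|\xi_k|^2\big].$$

On the left side this uses the identity

$$10|\kappa|^2-2|\nu|^2-|\nu+3\kappa|^2=4|\kappa|^2-3|\kappa+\nu|^2 .$$

Uniqueness of Fourier transforms proves (A9).

Now return to the realization (A1). Put μ² = (1−2η)/(2η), and define on the j-photon subspace of v

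$$L(\zeta)=\sum_{l=0}^{j}\mu^{2l}\sum_{|I|=|J|=l}\frac{H_{IJ}(\zeta)\,v^{\dagger I}v^J}{I!J!}.$$

Then

$$\mathbb E\langle G\psi|Y(b)|G\psi\rangle=\int dy\ \mathbb E_\zeta\,\mathrm{tr}\big[\tau_{s_0}(y,\zeta)\,G^\dagger L(\zeta)G\big]. \tag{A10}$$

Indeed, by (A4) and (A9), term k on either side equals

$$e^{-(n+1/2)|\xi_k|^2}\,\langle\psi|Y_k\,{:}D_{a_2}(\kappa_k){:}\ G^\dagger\,{:}D_v(\mu\kappa_k){:}\,G|\psi\rangle .$$

For a unit j-photon vector φ, consider the matrix ⟨φ|v†^I v^J|φ⟩/√(I!J!) with |I| = |J| = l. It is positive and has trace $\binom jl$, so its Hilbert–Schmidt norm is at most $\binom jl$. Hermite orthogonality gives

$$\big\|\langle\varphi|L|\varphi\rangle\big\|_{L^2(\zeta)}\le\sum_l\binom jl\mu^{2l}=(2\eta)^{-j}. \tag{A11}$$

By the spectral theorem, the same bound holds for tr[XL] whenever X is Hermitian and ‖X‖₁ ≤ 1.

**Step 5: removing the number of modes.** Fix y. By (A9), all the operators τ_{s₀}(y,ζ) lie in a single real vector space of dimension at most four, because R is a qubit. By (F4) and Hahn–Banach,

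$$\tau_{s_0}(y,\zeta)=\sum_{i\le4}\mathrm{tr}\big[O_i\,\tau_{s_0}(y,\zeta)\big]\,\tau_i .$$

Here the O_i are Hermitian contractions, the τ_i are Hermitian with ‖τ_i‖₁ = 1, and neither depends on ζ.

The operator Gτ_iG†, reduced to v, has trace norm at most 1. Cauchy–Schwarz in ζ and Eq. (A11) therefore bound the integrand of (A10) by

$$4(2\eta)^{-j}\sup_O\big\|\mathrm{tr}[O\,\tau_{s_0}(y,\cdot)]\big\|_{L^2(\zeta)} .$$

Integrating over y and using (A8) proves the lemma. ∎

### A.III. Proof of Theorem 1

In Lemma 1, use Lemma 2 for j ≤ t and S_j ≤ 1 for j > t. Summing the two geometric series gives

$$P\le24\Big[4\,(4.5)^{t/2}\sqrt K+2\,(9\eta)^{(t+1)/2}\Big]^2\le768\,(4.5)^tK+192\,(9\eta)^{t+1}.$$

Let Ξ = Q/p^t + η^(t+1)/p. The arithmetic–geometric mean inequality gives

$$\Delta=8\cdot21^{t+1}\sqrt{\frac Q{p^t}\cdot\frac{\eta^{t+1}}p}\le84\cdot21^t\,\Xi .$$

Hence K ≤ 169·756^t Ξ, and

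$$P\le\big(129792\cdot3402^t+1728\cdot9^t\big)\,\Xi\le C^{t+1}\,\Xi .$$

This is Eq. (2). Under the hypothesis of Eq. (3), its first term is at most P/2, and Eq. (3) follows. ∎
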